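\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sph}{\mathbb S^{d-1}}
\newcommand{\Hs}{\mathscr H}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\numberwithin{equation}{section}

\begin{document}

\title{\Large\bf Even singular integrals on a purely unrectifiable set:\\ a proof by rescaling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{11.5cm}\small
\noindent{\bf Abstract:} We give a short proof of the theorem of Jaye and Vempati on even singular integrals and purely unrectifiable sets of co-dimension two. Up to a bounded error, the potential of a suitable Cantor measure is the sum of a quadratic form along an orbit.
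\end{minipage}
\end{center}

\section{Introduction}

The David--Semmes problem \cite{DS} asks whether $L^2$ boundedness of the Riesz transform forces a measure to be rectifiable; see \cite{MMV,NToV} for dimension one and co-dimension one. Other kernels can behave differently \cite{Hu}. Jaye and Nazarov \cite{JN} built a purely unrectifiable measure with bounded potential for the planar kernel $\bar z/z^2$, and Mateu and Prat \cite{MP} extended their example to a family of odd kernels in $\R^d$. Jaye and Vempati \cite{JV} then treated even kernels in co-dimension two. This note gives a simpler proof of their theorem.

Throughout, $d\geq3$ and $s=d-2$. A set $E\subset\R^d$ is \emph{$s$-purely unrectifiable} if $\Hs^s(E\cap f(\R^s))=0$ for every Lipschitz map $f:\R^s\to\R^d$, where $\Hs^s$ is Hausdorff measure. A measure $\mu$ is \emph{$s$-dimensional} if $\Hs^s(\supp\mu)<\infty$ and $\mu(B(x,r))\leq Cr^s$ for all balls.

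Let $\sigma$ be surface measure on $\Sph$, and let $\Omega:\Sph\to\R$ be even and H\"older continuous, with $\int\Omega\,d\sigma=0$. The associated kernel and potential are
$$K(x)=\frac{\Omega(x/|x|)}{|x|^s},\qquad T\mu(x)=\int K(x-y)\,d\mu(y)\quad(x\notin\supp\mu).$$

\begin{thm}[Jaye--Vempati]\label{main}
There is an $s$-dimensional probability measure $\mu$, depending only on $d$, whose support $E$ is $s$-purely unrectifiable and which has the following properties for every $\Omega$ as above.
\begin{enumerate}
\item[\rm(1)] $T\mu\in L^\infty(\R^d\setminus E)$ if and only if
\begin{equation}\label{moment}
\int_{\Sph}\xi_i\xi_j\,\Omega(\xi)\,d\sigma(\xi)=0\qquad(1\leq i,j\leq d).
\end{equation}
\item[\rm(2)] If $\Omega\not\equiv0$, then for $\mu$-almost every $x$ the principal value
\begin{equation}\label{pv}
\lim_{\eps\to0}\int_{|x-y|>\eps}K(x-y)\,d\mu(y)
\end{equation}
does not exist.
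\end{enumerate}
\end{thm}

For example, spherical harmonics of even degree at least four satisfy \eqref{moment}, while nonzero ones of degree two do not.

We keep the basic idea of \cite{JN,MP,JV}: Lebesgue measure on a ball creates no potential inside that ball, and it is imitated at every scale by a lattice of much smaller balls. The simplification comes from three changes.

First, we choose the lattice and let the number of its points determine the next radius. The balls are then nested, and $\mu$ is the law of a random series that obeys an exact recursion. No packing lemma, enlarged balls or weak limits are needed.

Second, those papers organize the estimate around the point of $E$ nearest to $x$, and track $\dist(x,E)$ through several error terms. We instead zoom in on $x$ itself. The cube containing $x$ is passed to the next scale unchanged, and a single pointwise inequality handles all the other cubes. This gives a formula for $T\mu$ (Proposition \ref{formula}) from which both implications in (1) are read off.

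Third, we prove (2) using annuli in which the kernel has one sign on $E$. Truncated integrals of $\mu$ therefore never have to be compared with those of Lebesgue measure.

The last two steps have antecedents on self-similar sets. Chousionis \cite{Ch} used annuli of constant sign on Sierpi\'nski gaskets, and Chousionis and Urba\'nski \cite{CU} studied singular integrals by means of the ergodic theorem. Our proof does not rely on the results of any of these papers.

\section{The potential of a ball}

Balls are closed, $B=B(0,1)$, and $\kappa=m_d(B)$, where $m_d$ is Lebesgue measure. Constants implicit in $\lesssim$, $\approx$ and $O(\cdot)$ depend only on $d$ and $\Omega$. Splitting the integral at $|x-y|=m_d(S)^{1/d}$ shows that
\begin{equation}\label{small}
\int_S|K(x-y)|\,dy\lesssim m_d(S)^{2/d}
\end{equation}
for all $x\in\R^d$ and measurable $S\subset\R^d$. Put
$$U(x)=\frac1\kappa\int_BK(x-y)\,dy,\qquad q(x)=\frac1\kappa\int_{\Sph}(x\cdot\xi)^2\,\Omega(\xi)\,d\sigma(\xi).$$
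By \eqref{small}, $U$ is bounded on $\R^d$. The quadratic form $q$ vanishes identically exactly when \eqref{moment} holds. The following computation is the reflectionless property of \cite[Lemma 2.1]{JV}, which goes back to Mateu, Orobitg and Verdera \cite[Lemma 3]{MOV}.

\begin{lem}\label{ball}
If $|x|<1$, then $U(x)=q(x)$.
\end{lem}

\begin{proof}
The ray $x-t\xi$, $t>0$, leaves $B$ at $t(\xi)=p+\sqrt{p^2+1-|x|^2}$, where $p=x\cdot\xi$. In polar coordinates about $x$,
$$\kappa U(x)=\int_{\Sph}\frac{t(\xi)^2}2\,\Omega\,d\sigma
=\int_{\Sph}\Bigl(p^2+\frac{1-|x|^2}2+p\sqrt{p^2+1-|x|^2}\Bigr)\Omega\,d\sigma.$$
The second summand is constant in $\xi$ and the third is odd, so neither contributes.
\end{proof}

\section{Construction of the set and its measure}

\subsection{The set $E$}

Let $h_k=2^{-k}h_0$ for $k\geq0$, where $h_0>0$ is a small constant depending only on $d$. A \emph{cell of level $k$} is an open cube of the grid $h_k\mathbb Z^d$ that is contained in $B$. Let $A_k$ be the set of centers of these cells, and let $Q_k(a)$ be the cell with center $a$. Define
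$$N_k=\#A_k,\qquad \rho_k=N_k^{-1/s}.$$
The closures of the cells cover $B(0,1-\sqrt d\,h_k)$. So, for $h_0$ small enough,
\begin{equation}\label{count}
0\leq\kappa-N_kh_k^d\lesssim h_k,\qquad N_kh_k^d\approx1,\qquad \rho_k\approx h_k^{1+2/s},
\end{equation}
and $\rho_k<h_k/4$. In particular, for $a\in A_k$,
\begin{equation}\label{inside}
B(a,\rho_k)\subset Q_k(a)\subset B,\qquad \dist\bigl(B(a,\rho_k),\R^d\setminus Q_k(a)\bigr)>h_k/4.
\end{equation}

Set $r_0=1$, $r_{k+1}=\rho_kr_k$ and $\ell_k=h_kr_k$. The \emph{balls of generation $k$} are the balls $B(c,r_k)$ with $c=\sum_{j<k}r_ja_j$ and $a_j\in A_j$. The children $c+r_kB(a,\rho_k)$, $a\in A_k$, of such a ball lie in the disjoint cubes $c+r_kQ_k(a)\subset B(c,r_k)$. Hence \eqref{inside} and induction give:
\begin{itemize}
\item[(i)] There are $N_0\cdots N_{k-1}=r_k^{-s}$ balls of generation $k$.
\item[(ii)] The balls of generation $k+1$ lie in pairwise disjoint cubes of side $\ell_k$, one in each. Their mutual distances exceed $\ell_k/2>2r_{k+1}$.
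\end{itemize}
Let $E$ be the compact set of points that lie in a ball of every generation, that is,
$$E=\Bigl\{\sum_{j\geq0}r_ja_j:\ a_j\in A_j\Bigr\}.$$
By (i), $\Hs^s(E)<\infty$.

For pure unrectifiability we use a covering argument, as in \cite{JN,MP}. Let $f:\R^s\to\R^d$ be Lipschitz and let $I\subset\R^s$ be a cube. Cut $I$ into at most $C_{f,I}\,\ell_k^{-s}$ pieces whose images have diameter at most $\ell_k/2$. By (ii), each image meets at most one ball of generation $k+1$. Since $(r_{k+1}/\ell_k)^s=(\rho_k/h_k)^s\to0$, we get $\Hs^s(E\cap f(I))=0$.

\subsection{The measure $\mu$}

Choose the digits $a_j\in A_j$ independently and uniformly at random. Let $\mu_k$ be the law of
$$X_k=\frac1{r_k}\sum_{j\geq k}r_ja_j,$$
and put $\mu=\mu_0$. These probability measures have the following properties.
\begin{itemize}
\item[(a)] $X_k=a_k+\rho_kX_{k+1}\in Q_k(a_k)\subset B$, and $a_k$ is independent of $X_{k+1}$.
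\item[(b)] On a ball $B(c,r_k)$ of generation $k$, the measure $\mu$ is $r_k^s$ times the image of $\mu_k$ under $y\mapsto c+r_ky$. In particular this ball has mass $r_k^s$, and $\supp\mu=E$.
\item[(c)] $\mu(B(x,r))\lesssim r^s$ for all $x\in\R^d$ and $r>0$.
\end{itemize}
The first two restate the construction. For (c) we count as in \cite{JN}. We may assume that $r_{k+1}\leq r<r_k$ for some $k\geq0$. By (ii), $B(x,r)$ meets $O(1+(r/\ell_k)^d)$ balls of generation $k+1$. Each has mass $r_{k+1}^s=r_k^s/N_k\approx\ell_k^d\,r_k^{-2}$, so
$$\mu(B(x,r))\lesssim r_{k+1}^s+r^dr_k^{-2}\lesssim r^s.$$
Thus $\mu$ is $s$-dimensional, and (c) also shows that $\Hs^s(E)>0$.

\section{A formula for the potential}

We define the \emph{orbit} of a point $x\in\R^d$ by $x_0=x$ and
$$x_{k+1}=\frac{x_k-a}{\rho_k}\qquad\text{if }x_k\in Q_k(a),\ a\in A_k.$$
The orbit stops at the first index $n=n(x)$ for which $x_n$ lies in no cell of level $n$.

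By (a), the orbit of the point $X_0\in E$ is $(X_k)$, and it never stops. Conversely, for any orbit we have $x=c+r_kx_k$, where $B(c,r_k)$ is a ball of generation $k$. So an orbit that never stops starts in $E$. If $x\notin E$, the same identity and (b) show that $x_k\notin\supp\mu_k$ for $k\leq n(x)$.

\begin{prop}\label{formula}
Uniformly for $x\notin E$,
$$T\mu(x)=\sum_{k<n(x)}q(x_k)+O(1).$$
\end{prop}

If \eqref{moment} holds, then $q\equiv0$, and the proposition says that $T\mu$ is bounded. To prove the proposition we need only understand one step of the orbit. Fix a H\"older exponent $\alpha$ of $\Omega$. Decreasing it if necessary, we assume that $0<\alpha\leq2/d$.

\begin{lem}\label{step}
Let $x\notin\supp\mu_k$. If $x\in Q_k(a)$ for some $a\in A_k$, then
$$T\mu_k(x)=U(x)+T\mu_{k+1}\Bigl(\frac{x-a}{\rho_k}\Bigr)+O(h_k^\alpha).$$
If $x$ lies in no cell of level $k$, then $T\mu_k(x)=U(x)+O(h_k^\alpha)$.
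\end{lem}

\begin{proof}[Proof of Proposition \ref{formula}]
Apply the lemma to $x_0,\dots,x_n$, where $n=n(x)$, and add. Since $\sum_kh_k^\alpha<\infty$, we obtain $T\mu(x)=\sum_{k\leq n}U(x_k)+O(1)$. The term $U(x_n)$ is bounded. For $k<n$ the point $x_k$ lies in a cell, so $U(x_k)=q(x_k)$ by Lemma \ref{ball}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{step}]
On $\{|u|\geq1\}$ the maps $u/|u|$ and $|u|^{-s}$ are bounded and Lipschitz, so $K$ is $\alpha$-H\"older there. By homogeneity,
\begin{equation}\label{holder}
|K(u)-K(v)|\lesssim\frac{|u-v|^\alpha}{\min(|u|,|v|)^{s+\alpha}}\qquad\text{for all }u,v\neq0.
\end{equation}

We drop the index $k$ from $h_k$, $\rho_k$, $N_k$ and $Q_k$. By (a),
$$T\mu_k(x)=\frac1N\sum_{a\in A_k}I_a,\qquad I_a=\int K(x-a-\rho y)\,d\mu_{k+1}(y).$$
Since $N\rho^s=1$, we have exactly $I_a/N=T\mu_{k+1}((x-a)/\rho)$. This accounts for the cell containing $x$, if there is one. Let $P$ be the union of all the other cells. It remains to show that they contribute $U(x)+O(h^\alpha)$.

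Let $Q(a)\subset P$, $z\in Q(a)$ and $w\in B(a,\rho)$. Then $|z-w|\leq\sqrt d\,h$, while $|x-w|>h/4$ by \eqref{inside}. Hence $|x-z|\lesssim|x-w|$, and \eqref{holder} gives
$$|K(x-w)-K(x-z)|\lesssim h^\alpha|x-z|^{-s-\alpha}.$$
Take $w=a+\rho y$, integrate against $d\mu_{k+1}(y)$, average over $z\in Q(a)$, and sum over $a$. As $Nh^d\approx1$ and $s+\alpha<d$, this yields
$$\Bigl|\frac1N\sum_{Q(a)\subset P}I_a-\frac1{Nh^d}\int_PK(x-z)\,dz\Bigr|\lesssim h^\alpha\int_B\frac{dz}{|x-z|^{s+\alpha}}\lesssim h^\alpha.$$
Finally, \eqref{count} gives $m_d(B\setminus P)\lesssim h$ and $Nh^d=\kappa+O(h)$. By \eqref{small},
$$\frac1{Nh^d}\int_PK(x-z)\,dz=\frac{\kappa U(x)+O(h^{2/d})}{Nh^d}=U(x)+O(h^{\alpha}).\qedhere$$
\end{proof}

\subsection{The moment condition is necessary}

Suppose that \eqref{moment} fails. Pick $z$ with $|z|<1$ and $q(z)\neq0$, and pick $b_k\in A_k$ with $b_k\to z$. Given $n$, let $x_n$ be any unit vector, and define
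$$x_k=b_k+\rho_kx_{k+1}\qquad(k=n-1,\dots,0).$$
By \eqref{inside} and downward induction, $x_k\in B(b_k,\rho_k)\subset Q_k(b_k)$ for $k<n$, whereas $x_n$ lies in no cell. So this is the orbit of $x_0$, it stops at $n$, and $x_0\notin E$. Since $q$ is Lipschitz on $B$ and $\sum_k\rho_k<\infty$, Proposition \ref{formula} gives
$$T\mu(x_0)=\sum_{k<n}q(b_k)+O(1).$$
The right side is unbounded in $n$, because $q(b_k)\to q(z)\neq0$. As $T\mu$ is continuous on the open set $\R^d\setminus E$, it is not essentially bounded there. This completes the proof of part (1) of Theorem \ref{main}.

\section{On the divergence of principal values}

In this section we use only that $\Omega$ is continuous and not identically zero. Changing its sign if necessary, fix $\xi\in\Sph$ with $\Omega(\xi)>0$.

Let $V$ be an open set that meets $B$. For large $k$ it contains at least a fixed multiple of $h_k^{-d}$ cells of level $k$. So the independent events $\{Q_k(a_k)\subset V\}$ have probabilities bounded away from zero for large $k$, and by the second Borel--Cantelli lemma almost surely infinitely many of them occur. Since $X_k\in Q_k(a_k)$, we conclude that
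\begin{equation}\label{visit}
\liminf_{k\to\infty}\mu_k(V)>0,\quad\text{and}\quad x_k\in V\text{ infinitely often for $\mu$-a.e.\ }x.
\end{equation}

\begin{lem}\label{annulus}
There are $\eta\in(0,1)$ and $c_0>0$ with the following property. If $k$ is large, $x\in E$ and $|x_k-\xi|<\eta$, then
$$\int_{(2-2\eta)r_k<|x-y|\leq2r_k}K(x-y)\,d\mu(y)\geq c_0.$$
\end{lem}

By \eqref{visit}, for $\mu$-almost every $x$ the lemma applies for infinitely many $k$. The truncated integrals in \eqref{pv} then violate the Cauchy criterion, which proves part (2) of Theorem \ref{main}.

\begin{proof}[Proof of Lemma \ref{annulus}]
By (ii), $B(x,2r_k)$ meets only one ball of generation $k$, namely the one containing $x$, and it contains that ball. By (b) and homogeneity, the integral therefore equals
\begin{equation}\label{cap}
\int_{\{y\in B:\ |x_k-y|>2-2\eta\}}K(x_k-y)\,d\mu_k(y).
\end{equation}
For $y$ in this domain, the parallelogram law gives $|x_k+y|^2\leq4-|x_k-y|^2\leq8\eta$. Hence
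$$|(x_k-y)-2\xi|\leq2|x_k-\xi|+|x_k+y|\leq2\eta+\sqrt{8\eta}.$$
Fix $\eta$ so small that this forces $K(x_k-y)\geq\frac12K(2\xi)>0$. The domain contains $B\cap V$, where $V=\{y:|y+\xi|<\eta\}$. So \eqref{cap} is at least $\frac12K(2\xi)\mu_k(V)$, and by \eqref{visit} this is bounded away from zero for large $k$.
\end{proof}

\end{document}
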